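\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\st}{\mathrm{st}}
\DeclareMathOperator{\Aug}{Aug}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{TheoremIntro}{Theorem}
\numberwithin{equation}{section}

\title[Cohomology of augmentation varieties]{Cohomology of augmentation varieties:\\ curious Lefschetz for all Legendrian links}
\author{Claude}
\date{Autonomous unpublished manuscript}

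\begin{document}

\begin{abstract}
We prove the curious Lefschetz theorem for the compactly supported cohomology of the augmentation variety of an arbitrary Legendrian link in $\RR^3$, graded by $\ZZ$ or by a cyclic group of even order. Such a variety may be singular and reducible, and the theorem was previously available for braid varieties. It lifts to cohomology the symmetry of the Henry--Rutherford point count. We deduce that the mixed Hodge structure is split over $\QQ$ and that the mixed Hodge numbers are symmetric and unimodal in steps of two. We also identify the parts of lowest degree and of lowest weight.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Chekanov--Eliashberg algebra \cite{Che} is a differential graded algebra attached to a Legendrian link $\Lambda\subset\RR^3$. Its one-dimensional representations form an affine variety, the \emph{augmentation variety} of $\Lambda$, whose points can also be viewed as constructible sheaves on the plane \cite{NRSSZ}. For suitable closures of positive braids one obtains braid varieties, which are smooth and have a well understood geometry. For a general link the variety can be singular and reducible. We show that the hard Lefschetz symmetry known for braid varieties survives in this generality.

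\subsection{Augmentations and rulings}
Fix an even integer $m\ge0$. Let $\Lambda$ have $c$ components, one base point on each component, and a Maslov potential with values in $\ZZ/m$. (Thus $m=0$ means integer values, and for $m=2$ a Maslov potential is an orientation.) Write $X=\Aug_m(\Lambda)$ for the reduced variety of $m$-graded augmentations to $\CC$. It depends on a diagram of $\Lambda$, but only up to products with affine spaces.

Henry and Rutherford \cite{HeR} counted augmentations to a finite field $\FF_q$. Their answer has the form
\begin{equation}\label{eq:count}
q^{\delta}\sum_{R}\bigl(q^{1/2}-q^{-1/2}\bigr)^{s(R)-n+c}.
\end{equation}
Here $R$ runs over the $m$-graded normal rulings of Chekanov--Pushkar \cite{ChP} and Fuchs \cite{Fu}, $s(R)$ is the number of switches, $n$ is the number of right cusps, and $\delta$ depends only on the diagram. For $m=2$ the sum is, up to normalization, a coefficient of the HOMFLY polynomial \cite{Rut}. Su \cite{Su} refined \eqref{eq:count} to the mixed Hodge structure on $H_c^*(X)$, and showed that the latter is of mixed Tate type.

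The polynomial \eqref{eq:count} is palindromic about $q^\delta$. The problem we address is whether this symmetry holds in cohomology, before any cancellation takes place.

\subsection{Mixed Hodge structure of augmentation varieties}
Put $H_c^{k,p}(X)=\Gr^W_{2p}H^k_c(X,\QQ)$. The following is the compactly supported form of the \emph{curious Lefschetz property} of Hausel and Rodriguez-Villegas \cite{HRV}.

\begin{TheoremIntro}[proved in Section \ref{ssec:main}]
Let $\Lambda$ be any Legendrian link as above with $X\neq\emptyset$. There are an integer $\delta$ and a class $\gamma\in H^2(X,\QQ)$ of Hodge type $(2,2)$ such that
\[
\gamma^{j}\colon H_c^{k,\,\delta-j}(X)\longrightarrow H_c^{k+2j,\,\delta+j}(X)
\]
is an isomorphism for all $k$ and all $j\geq0$. Moreover, each $H^k_c(X,\QQ)$ is a direct sum of Tate Hodge structures $\QQ(-p)$.
\end{TheoremIntro}

Curious Lefschetz theorems were proved by Lam and Speyer \cite{LS} for a large class of cluster varieties, and by Mellit \cite{Mel} for braid varieties and generic $\mathrm{GL}_n$ character varieties; see also \cite{GL,GLSS}. Braid varieties are augmentation varieties of certain closures of positive braids \cite{CGGS}. To our knowledge, these results account for all the links for which the theorem was known.

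Our proof follows the plan of \cite{LS,Mel}: cut the variety into simple pieces, and reassemble it with the five lemma. The pieces are the ruling strata of Henry and Rutherford. What has to be supplied is a single class on the singular variety $X$ that is symplectic on the torus part of every stratum. We construct it from a supertrace version of the $2$-forms used by Mellit. The main point is that a chain endomorphism of an acyclic complex has supertrace zero. This both produces the class and allows us to compute it on strata.

The supertrace requires $m$ to be even. We prove nothing for odd $m$, and in particular nothing about ungraded augmentations.

\subsection{Applications}
After recentering at $\delta$, the groups $H_c^{k,p}(X)$ depend only on the Legendrian isotopy class of $\Lambda$ with its Maslov potential. They form a bigraded refinement of the ruling polynomial, and our theorem makes this refinement a representation of $\mathfrak{sl}_2$. Put $h^{k,p}=\dim H_c^{k,p}(X)$.

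\begin{TheoremIntro}[proved in Section \ref{ssec:conseq}]
We have $h^{k,p}=h^{k+2\delta-2p,\,2\delta-p}$ for all $k,p$, and $h^{k,p}\le h^{k+2,p+2}$ for $p<\delta$. The group $H^{2\delta}_c(X,\QQ)$ is isomorphic to the whole pure part $\bigoplus_pH_c^{2p,p}(X)$. The part of lowest weight lies in degree $2\delta$, and its dimension is the number of rulings with the largest number of switches.
\end{TheoremIntro}

When $X$ is smooth and connected, it follows that the dual complex of its boundary has the rational homology of a sphere or of a point.

\subsection{Outline}
Section \ref{sec:curious} collects the formal properties of the curious Lefschetz property with compact supports. Section \ref{sec:aug} describes augmentation varieties by matrices and reviews rulings. Section \ref{sec:examples} contains examples, including a reducible one. Section \ref{sec:class} constructs a space of classes of type $(2,2)$ on $X$, and Section \ref{sec:strata} computes one of them on each ruling stratum. The theorems above are proved in Section \ref{sec:main}.

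\section{The curious Lefschetz property}\label{sec:curious}

\subsection{Mixed Hodge structures}
Varieties are reduced and defined over $\CC$, and need not be irreducible. We use the following standard facts; see \cite{Del,PS}.

The groups $H^*(X)$, the groups $H_c^*(X)$, and the relative groups $H^*(X,Y)$ of any morphism $Y\to X$ carry functorial mixed Hodge structures. The long exact sequence of $Y\to X$ and the cup product $H^*(X)\otimes H^*_c(X)\to H_c^*(X)$ respect these structures. For $Z\subset X$ closed, so does the exact sequence of $H^*(X)$-modules
\begin{equation}\label{eq:les}
\cdots\to H^k_c(X\setminus Z)\to H^k_c(X)\to H^k_c(Z)\to H^{k+1}_c(X\setminus Z)\to\cdots.
\end{equation}
The functors $\Gr^W_i$ are exact. Finally, the rational cohomology of a connected linear algebraic group is an exterior algebra on primitive classes of odd degree, and the primitive classes of degree $2i-1$ are pure of type $(i,i)$ \cite[\S9.1]{Del}. In particular $H^2$ of such a group is pure of type $(2,2)$.

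A mixed Hodge structure is of \textbf{mixed Tate type} if $\Gr^W$ is a sum of Tate structures $\QQ(-p)$. We say that $\gamma\in H^2(X,\QQ)$ has \textbf{type $(2,2)$} if it lies in the image of a morphism $\QQ(-2)\to H^2(X,\QQ)$. Multiplication by such a class is a morphism of mixed Hodge structures $H^k_c(X)\to H_c^{k+2}(X)(2)$.

\subsection{Tori and stratifications}
Let $\gamma$ have type $(2,2)$. We say that $(X,\gamma)$ is \textbf{curious Lefschetz with center $\delta$} if $H^*_c(X)$ is of mixed Tate type and
\[
\gamma^j\colon H_c^{k,\delta-j}(X)\to H_c^{k+2j,\delta+j}(X)
\]
is bijective for all $k$ and all $j\ge0$. The empty variety satisfies this for every $\delta$. The three lemmas of this section are the compactly supported versions of results in \cite[\S3 and \S8.1]{LS}; compare \cite{Mel}.

\begin{lemma}\label{lem:torus}
\begin{enumerate}
\item The pair $(X,\gamma)$ is curious Lefschetz with center $\delta$ if and only if $(X\times\AA^b,\gamma)$ is curious Lefschetz with center $\delta+b$.
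\item If $T=(\CC^*)^{2g}$ and $\gamma\in H^2(T,\QQ)=\bigwedge^2H^1(T,\QQ)$ is nondegenerate, then $(T,\gamma)$ is curious Lefschetz with center $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $H^*(X\times\AA^b)=H^*(X)$ and $H^{k+2b}_c(X\times\AA^b)=H_c^k(X)(-b)$, which gives (1). For (2), the module $H^*_c(T)$ is free over $H^*(T)$ on a generator of degree $2g$ and weight $0$. So $H_c^{2g+p}(T)\cong\bigwedge^pH^1(T)$ has type $(p,p)$, and the claim is the Lefschetz theorem for the exterior algebra of a symplectic vector space.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $Z\subset X$ be closed. If $(Z,\gamma|_Z)$ and $(X\setminus Z,\gamma|_{X\setminus Z})$ are curious Lefschetz with the same center $\delta$, then so is $(X,\gamma)$.
\end{lemma}

\begin{proof}
By \eqref{eq:les}, $H^*_c(X)$ is of mixed Tate type. Multiplication by $\gamma^j$ maps $\Gr^W_{2\delta-2j}$ of \eqref{eq:les} to $\Gr^W_{2\delta+2j}$ of \eqref{eq:les}. Both sequences are exact, so the five lemma applies.
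\end{proof}

\subsection{Splitting}
\begin{lemma}\label{lem:split}
If $(X,\gamma)$ is curious Lefschetz, then each $H^k_c(X,\QQ)$ is a direct sum of Tate Hodge structures.
\end{lemma}

\begin{proof}
Since the structure is of mixed Tate type, $H^*_c(X,\CC)=\bigoplus_pI^p$ with $I^p=F^p\cap W_{2p}$, and $F^p=\bigoplus_{p'\ge p}I^{p'}$. We have $\gamma I^p\subseteq I^{p+2}$, and $\gamma^j\colon I^{\delta-j}\to I^{\delta+j}$ is bijective. These properties characterize $F^\bullet$, up to reindexing, as the monodromy filtration of the nilpotent operator $\gamma$. As $\gamma$ is rational, so is $F^\bullet$, and hence so is each $I^p\cap H^k_c(X,\CC)$.
\end{proof}

\section{Augmentation varieties}\label{sec:aug}

\subsection{Plat fronts}
Every Legendrian link is Legendrian isotopic to one with a \textbf{plat front}. Such a front has $n$ left cusps on one vertical line, followed by $\ell$ crossings on distinct vertical lines, followed by $n$ right cusps on one vertical line. Number the strands $1,\dots,2n$ from bottom to top, and let the $j$th crossing involve strands $k_j$ and $k_j+1$. On each component we choose one right cusp to carry the base point, and call it \textbf{marked}.

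For $0\le j\le\ell$, let $\mu_j(i)\in\ZZ/m$ be the Maslov potential of strand $i$ after $j$ crossings. Thus $\mu_j=\mu_{j-1}\circ s_{k_j}$, where $s_k$ is the transposition of $k$ and $k+1$, and
\[
\mu_j(2i)=\mu_j(2i-1)+1\qquad\text{for } j\in\{0,\ell\}.
\]
Let $V_j$ be $\CC^{2n}$, graded by $\deg e_i=\mu_j(i)$. The $j$th crossing is \textbf{level} if its two strands have the same potential. Let $\ell_0$ be the number of level crossings, and give each of them a variable $z_j$.

Write $E_{ab}$ for the matrix unit with $E_{ab}e_b=e_a$, and view $s_k$ as a permutation matrix. With $k=k_j$, define degree-preserving isomorphisms $g_j\colon V_{j-1}\to V_j$ by
\[
g_j=\begin{cases}s_k(1+z_jE_{k,k+1})&\text{if the $j$th crossing is level,}\\ s_k&\text{otherwise.}\end{cases}
\]
Put
\[
D_0=D_{\st}:=\sum_{i=1}^nE_{2i-1,2i},\qquad D_j=g_jD_{j-1}g_j^{-1},\qquad t_i=(D_\ell)_{2i-1,2i}.
\]
Each $D_j$ is an acyclic differential of degree $-1$ on $V_j$. Note that $D_\st$ is also such a differential on $V_\ell$.

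Choose a constant $\kappa_i\in\CC^*$ for each unmarked right cusp. Let $X\subseteq\AA^{\ell_0}$ be the locally closed subvariety where
\begin{enumerate}
\item every $D_j$ is strictly upper triangular, and
\item $t_i\ne0$ if the $i$th right cusp is marked, and $t_i=\kappa_i$ if it is not.
\end{enumerate}
The points of $X$ are known as Morse complex sequences in $A$-form. The following theorem contains everything that we need from contact topology.

\begin{theorem}[{\cite[\S3 and \S5]{HeR}; see also \cite{Su}}]\label{thm:HeR}
For suitable signs $\kappa_i$, the variety $X$ is isomorphic to the variety of $m$-graded augmentations of the plat front. If $X$ and $X'$ are the augmentation varieties of two diagrams of Legendrian isotopic links, with corresponding Maslov potentials and one base point on each component, then $X\times\AA^{a}\cong X'\times\AA^{a'}$ for some $a,a'\ge0$.
\end{theorem}

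Sign conventions will play no role, since our arguments apply to all $\kappa_i\in\CC^*$.

\subsection{Rulings}\label{ssec:rulings}
A \textbf{pairing} is an involution $\rho$ of $\{1,\dots,2n\}$ without fixed points. Two of its pairs $\{a<a'\}$ and $\{b<b'\}$ with $a<b$ are \textbf{disjoint} if $a'<b$, \textbf{nested} if $b'<a'$, and \textbf{interlaced} otherwise. Let $\rho_\st=(1\,2)(3\,4)\cdots(2n-1\;\,2n)$.

A \textbf{partial ruling} is a sequence of pairings $\rho_0=\rho_\st,\rho_1,\dots,\rho_r$ with the following property. For each $1\le j\le r$, with $k=k_j$, the indices $k$ and $k+1$ lie in different pairs of $\rho_{j-1}$, and one of these four cases holds:
\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
name & $j$th crossing & the two pairs of $\rho_{j-1}$ & $\rho_j$\\
\hline
\textbf{plain} & not level & arbitrary & $s_k\rho_{j-1}s_k$\\
\textbf{return} & level & interlaced & $s_k\rho_{j-1}s_k$\\
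\textbf{departure} & level & not interlaced & $s_k\rho_{j-1}s_k$\\
\textbf{switch} & level & not interlaced & $\rho_{j-1}$\\
\hline
\end{tabular}
\end{center}
By induction, every pair $\{a<a'\}$ of $\rho_j$ satisfies $\mu_j(a')=\mu_j(a)+1$. A \textbf{ruling} is a partial ruling with $r=\ell$ and $\rho_\ell=\rho_\st$. These are the usual $m$-graded normal rulings. We write $s(R)$ and $b(R)$ for the numbers of switches and returns of a partial ruling $R$.

The next lemma is known \cite{NS,HeR}. We include the proof because it identifies the center. Let $\lambda(\rho,\mu)$ be the number of couples of pairs $\{a<a'\},\{b<b'\}$ of $\rho$, with $a<b$, that are either nested with $\mu(a)=\mu(b)$ or disjoint with $\mu(a')=\mu(b)$. Put
\begin{equation}\label{eq:delta}
\delta=\tfrac12\bigl(\ell_0-n+c+\lambda(\rho_\st,\mu_\ell)-\lambda(\rho_\st,\mu_0)\bigr).
\end{equation}

\begin{lemma}\label{lem:center}
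Every ruling $R$ satisfies $\tfrac12(s(R)-n+c)+b(R)=\delta$.
\end{lemma}

\begin{proof}
We follow $\lambda(\rho_j,\mu_j)$ as $j$ grows. A switch does not change it. Any other crossing alters the relative position of just one couple, namely the two pairs through $k$ and $k+1$. This couple is interlaced on exactly one side of the crossing. On the other side it is counted by $\lambda$ exactly when the crossing is level. So $\lambda$ goes up by one at a return, goes down by one at a departure, and is unchanged at a plain crossing. There are $\ell_0-s(R)-b(R)$ departures, and therefore
\[
2b(R)+s(R)-\ell_0=\lambda(\rho_\st,\mu_\ell)-\lambda(\rho_\st,\mu_0).\qedhere
\]
\end{proof}

\subsection{Eyes}\label{ssec:eyes}
Let $R$ be a ruling. Smoothing each switch horizontally cuts the front into $2n$ \textbf{paths}, each running from a left cusp to a right cusp with constant potential. The two paths that leave a left cusp are paired by every $\rho_j$, so they end at a common right cusp. Their union is a closed curve, called an \textbf{eye}. Since $m$ is even, each eye consists of one path of even potential and one of odd potential.

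Orient even strands to the right and odd strands to the left. This orients $\Lambda$ and every eye. We place a \textbf{node} at each marked cusp. At each switch we place two nodes $h$ and $\bar h$, one on each of the two paths that touch there; they lie on different eyes. Traveling along $\Lambda$ is the same as traveling along an eye, except at a switch, where $\Lambda$ arrives on the arc that enters $h$ and leaves on the arc that exits $\bar h$, or vice versa.

Let $\Gamma_R$ be the graph whose vertices are the eyes and whose edges are the switches. Each component of $\Lambda$ has a marked cusp, so each connected component of $\Gamma_R$ contains an eye with a marked cusp. In particular every eye has a node.

\section{Examples}\label{sec:examples}
In these examples $m=0$.

\subsection{The Hopf link and the trefoil}
Let $n=2$, $\mu_0=(0,1,1,2)$ and all $k_j=2$. For $\ell=2$ the link is the Hopf link, and $X$ is the surface
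\[
S=\{(z_1,z_2):1+z_1z_2\ne0\}.
\]
Its nonzero mixed Hodge numbers are $h^{2,0}=h^{3,1}=h^{4,2}=1$. For $\ell=3$ we get the trefoil and the surface $z_1+z_3+z_1z_2z_3=\kappa$, with $h^{2,0}=h^{4,2}=1$. In both cases $\delta=1$.

\subsection{A reducible augmentation variety}
Let $n=3$, $\mu_0=(0,1,0,1,0,1)$ and
\[
(k_1,\dots,k_{16})=(2,4,3,\ \ 1,2,2,4,\ \ 3,3,\ \ 1,1,2,2,\ \ 3,2,4).
\]
This link has three components. The level crossings are those in the second and fourth groups, and $\delta=4$. After the first group the potential is $(0,0,0,1,1,1)$, and the differential is given by a $3\times3$ block, equal to the identity. Call the variables of the second group $x,y,a,x-u$. They turn the block into
\[
\begin{pmatrix}1&0&0\\u&1&y\\ au&a&1+ay\end{pmatrix}.
\]
The third group imposes $au=0$. The fourth group performs four row operations, and the last group requires the result to be upper triangular. This determines two of the four new variables. After rescaling one of the others we find
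\[
X\cong\AA^2\times\{(u,v,a,w):\ au=0,\ (1+uv)(1+aw)\ne0\}.
\]
So $X$ is a union of two copies of $\AA^3\times S$ meeting along an $\AA^4$. The Mayer--Vietoris sequence of this closed cover gives Table \ref{tab:red}.

\begin{table}[ht]
\[
\begin{array}{|r|ccc|}
\hline
(k,p)&(8,3)&(9,4)&(10,5)\\
\hline
h^{k,p}&2&3&2\\
\hline
\end{array}
\]
\caption{The nonzero mixed Hodge numbers of the reducible example.\label{tab:red}}
\end{table}

\section{Classes of type $(2,2)$}\label{sec:class}

\subsection{Brackets}
Because $m$ is even, a degree-preserving endomorphism of a $\ZZ/m$-graded space has a \textbf{supertrace} $\str$, equal to its trace on the even part minus its trace on the odd part. Let $f$ and $g$ be regular families of degree-preserving isomorphisms between graded spaces, parametrized by a smooth variety, such that $fg$ is defined. Put
\[
(f|g)=\str\bigl(f^{-1}df\wedge dg\,g^{-1}\bigr),\qquad \Omega(f)=\tfrac13\str\bigl((f^{-1}df)^{\wedge3}\bigr).
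\]
With the ordinary trace, these are the forms used in \cite{Mel}. From $(fg)^{-1}d(fg)=g^{-1}(f^{-1}df+dg\,g^{-1})g$ one gets
\begin{align}
(f|g)+(fg|h)&=(f|gh)+(g|h),\label{eq:cocycle}\\
\Omega(fg)&=\Omega(f)+\Omega(g)-d(f|g).\label{eq:PW}
\end{align}
Define $(f_1|\cdots|f_r)=\sum_{i=1}^{r-1}(f_1\cdots f_i|f_{i+1})$. By \eqref{eq:cocycle}, for $a\le b$,
\begin{equation}\label{eq:group}
(f_1|\cdots|f_r)=(f_1|\cdots|f_{a-1}|f_a\cdots f_b|f_{b+1}|\cdots|f_r)+(f_a|\cdots|f_b).
\end{equation}
So a consecutive string of entries can be replaced by any string with the same product and the same bracket.

\begin{lemma}\label{lem:vanish}
We have $(f|g)=0$ in each of the following cases.
\begin{enumerate}
\item Both $f^{-1}df$ and $dg\,g^{-1}$ are upper triangular, and one of them is strictly so.
\item One of $f^{-1}df$ and $dg\,g^{-1}$ is diagonal, and the other has zero diagonal.
\item The three graded spaces carry acyclic differentials of degree $-1$, independent of the parameters, and $f$ and $g$ are chain maps.
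\end{enumerate}
In case {\rm(3)} we also have $\Omega(f)=0$.
\end{lemma}

\begin{proof}
Cases (1) and (2) are clear. Let $A$ be a degree-preserving chain endomorphism of an acyclic complex $(V,D)$. Then $D$ is an odd isomorphism $V/\ker D\to\ker D$ commuting with $A$, so $\str A=0$. In case (3), the forms $f^{-1}df$ and $dg\,g^{-1}$ take values in the algebra of such endomorphisms of the middle complex.
\end{proof}

\subsection{Construction of the classes}
Assume that $X\ne\emptyset$. We introduce three smooth varieties:
\begin{itemize}
\item $G$, the variety of degree-preserving isomorphisms $V_0\to V_\ell$;
\item $I\subseteq G$, the subvariety of chain isomorphisms $(V_0,D_\st)\to(V_\ell,D_\st)$;
\item $P=B\times\AA^{\ell_0}$, where $B$ is the group of degree-preserving upper triangular automorphisms of $V_\ell$.
\end{itemize}
Define $\pi\colon P\to G$ and a $2$-form $\omega$ on $P$ by
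\[
\pi(\beta,z)=\beta g_\ell\cdots g_1,\qquad \omega=(\beta|g_\ell|\cdots|g_1).
\]
Let $\Omega_G$ be the form $\Omega$ of the tautological family on $G$. We have $\Omega(\beta)=0$ because $\beta$ is triangular, and $\Omega(g_j)=0$ because $g_j$ depends on at most one variable. So \eqref{eq:PW} and Lemma \ref{lem:vanish} give
\begin{equation}\label{eq:relative}
\pi^*\Omega_G=-d\omega,\qquad \Omega_G|_I=0.
\end{equation}

For $z\in X$, define an endomorphism $\varphi$ of $V_\ell$ by $\varphi(e_{2i})=e_{2i}$ and $\varphi(e_{2i-1})=D_\ell e_{2i}$. It preserves degrees and is upper triangular with diagonal $(t_1,1,\dots,t_n,1)$. It also satisfies $\varphi D_\st=D_\ell\varphi$. Hence
\[
\iota\colon X\to P,\qquad \iota(z)=(\varphi^{-1},z)
\]
is a morphism, and $\pi\iota$ takes values in $I$.

\begin{prop}\label{prop:class}
There are a $\QQ$-subspace $H\subseteq H^2(X,\QQ)$ consisting of classes of type $(2,2)$, and an element $\gamma_0\in H\otimes\CC$, whose restriction to every smooth locally closed subvariety $Y\subseteq X$ is represented by $(\iota|_Y)^*\omega$.
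\end{prop}

\begin{proof}
The maps $\iota\sqcup\pi\iota\colon X\sqcup X\to P\sqcup I$ and $\pi\iota\colon X\to G$ form a commutative square with the fold map $X\sqcup X\to X$ and the natural map $P\sqcup I\to G$. We obtain a morphism of mixed Hodge structures
\[
\tau\colon H^3(G,P\sqcup I)\longrightarrow H^3(X,X\sqcup X)\cong H^2(X).
\]
The last isomorphism identifies the cokernel of the diagonal $H^2(X)\to H^2(X)^{\oplus2}$ with $H^2(X)$ by subtraction. Consider the exact sequence
\[
H^2(P)\oplus H^2(I)\to H^3(G,P\sqcup I)\to H^3(G).
\]
The variety $I$ is isomorphic to the group of units of the algebra of chain endomorphisms of $(V_0,D_\st)$, which is a connected linear algebraic group. The group $B$ is also connected. So the term on the left is pure of type $(2,2)$.

The variety $G$ is isomorphic to a product of general linear groups, and $\Omega_G$ is a signed sum of their Cartan $3$-forms. So $[\Omega_G]$ lies in the complexification of the space $K\subseteq H^3(G,\QQ)$ of primitive classes, which is pure of type $(2,2)$. The preimage $\widetilde K$ of $K$ in $H^3(G,P\sqcup I;\QQ)$ is therefore pure of type $(2,2)$. Put $H=\tau(\widetilde K)$.

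The varieties $G$, $P$ and $I$ are smooth, so the relative cohomology is computed by the cone of de Rham complexes. By \eqref{eq:relative}, the triple $(\Omega_G;-\omega,0)$ is a cocycle in this cone. Its class $\eta$ lies in $\widetilde K\otimes\CC$. Its pullback to the cone for $Y\sqcup Y\to Y$ is $(0;-(\iota|_Y)^*\omega,0)$. So we may take $\gamma_0=\pm\tau(\eta)$, with a sign that does not depend on $Y$.
\end{proof}

\section{Ruling strata}\label{sec:strata}
The decomposition of $X$ by rulings is due to Henry and Rutherford \cite{HeR}, and rests on Barannikov's normal form for filtered complexes \cite{Bar}. We derive it again, in a form that keeps track of brackets.

\subsection{Elementary chain maps}
A \textbf{monomial differential} with pairing $\rho$ is a matrix $\partial=\sum\alpha_aE_{aa'}$, summed over the pairs $\{a<a'\}$ of $\rho$, with all $\alpha_a\ne0$. We call $a$ \textbf{lower} and $a'$ \textbf{upper}, and set $\alpha_{a'}=\alpha_a$.

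\begin{lemma}\label{lem:elementary}
Let $\partial$ be a monomial differential of degree $-1$, and suppose that $e_k$ and $e_{k+1}$ have the same degree. Put $E=E_{k,k+1}$ if the pairs through $k$ and $k+1$ are interlaced, and $E=E_{k+1,k}$ if they are not. Then $\partial$ commutes with $E+N$, where $N$ is either zero or a degree-preserving matrix $yE_{ab}$ with $a<b$ and $a,b\notin\{k,k+1\}$. The indices $a,b$ depend only on $\rho$ and $k$, and $y=(\alpha_k/\alpha_{k+1})^{\pm1}$.
\end{lemma}

\begin{proof}
Let $e_i$ and $e_j$ have the same degree, with $i\ne j$. Direct computation shows that $\partial$ commutes with
\[
\begin{cases}
E_{ij}&\text{if $i$ is lower and $j$ is upper,}\\
E_{ij}+(\alpha_j/\alpha_i)E_{\rho(i)\rho(j)}&\text{if both are lower,}\\
E_{ij}+(\alpha_i/\alpha_j)E_{\rho(i)\rho(j)}&\text{if both are upper.}
\end{cases}
\]
If the two pairs are interlaced, then either $k$ is lower and $k+1$ is upper, or they are of the same kind and $\rho(k)<\rho(k+1)$. Take $(i,j)=(k,k+1)$. If the pairs are not interlaced, then either $k+1$ is lower and $k$ is upper, or they are of the same kind and $\rho(k+1)<\rho(k)$. Take $(i,j)=(k+1,k)$.
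\end{proof}

Call a family of matrices \textbf{elementary} if it is the constant $1$, or has the form $1+xE_{ab}$ or $1+xE_{ab}+x'E_{a'b'}$, where the indices are fixed and pairwise distinct. If $C$ is elementary, then $C^{-1}dC=dC\,C^{-1}=dC$ has zero diagonal. By a \textbf{monomial family} we mean a fixed permutation matrix times a family of invertible diagonal matrices. Conjugation by a monomial family preserves elementary families.

\subsection{Passing a crossing}
Let $U_j$ be the group of degree-preserving upper unitriangular automorphisms of $V_j$. Let $X^{(r)}$ be the locus, in the affine space of the variables $z_j$ with $j\le r$, where $D_0,\dots,D_r$ are strictly upper triangular.

\begin{prop}\label{prop:step}
The variety $X^{(r)}$ is the disjoint union of locally closed subvarieties $Y_R$, indexed by the partial rulings $R=(\rho_0,\dots,\rho_r)$, with the following properties.
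\begin{enumerate}
\item $Y_R\cong(\CC^*)^{s(R)}\times\AA^{b(R)}$, with one coordinate $w_j$ for each switch and each return.
\item On $Y_R$ there are regular families $u_j\in U_j$ and regular families of monomial differentials $\partial_j$ with pairing $\rho_j$, for $0\le j\le r$, such that $u_0=1$ and $D_j=u_j\partial_ju_j^{-1}$.
\item For $1\le j\le r$ we have
\[
g_ju_{j-1}=u_jM_jC_j,\qquad \partial_j=M_j\partial_{j-1}M_j^{-1},\qquad (g_j|u_{j-1})=0=(u_j|M_j|C_j).
\]
Here $C_j$ is an elementary family of automorphisms of $(V_{j-1},\partial_{j-1})$. If the $j$th crossing is a switch, then $M_j$ is diagonal, with entries $-1/w_j$ and $w_j$ in positions $k_j$ and $k_j+1$, and $1$ elsewhere. Otherwise $M_j=s_{k_j}$.
\item For $r<\ell$, the preimage of $Y_R$ in $X^{(r+1)}$ is the union of the $Y_{R'}$ over the one-step extensions $R'$ of $R$. There are at most two of these. If there are two, then one $Y_{R'}$ is closed in the preimage.
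\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Suppose that $Y_R$ has been constructed for $R=(\rho_0,\dots,\rho_{j-1})$. Write $k=k_j$, $s=s_k$ and $u=u_{j-1}$. The form $g_j^{-1}dg_j$ is $0$ or $E_{k,k+1}dz_j$, so $(g_j|u)=0$ by Lemma \ref{lem:vanish}(1).

In each case below we give the factorization $g_ju=u_jM_jC_j$ and define $\partial_j=M_j\partial_{j-1}M_j^{-1}$. This is a monomial differential with pairing $\rho_j$, because $k$ and $k+1$ are not paired. The identity $D_j=u_j\partial_ju_j^{-1}$ then follows, and it shows that $D_j$ is strictly upper triangular.

\emph{Plain crossing.} Suppose that the crossing is not level. Then $D_j=sD_{j-1}s$ is upper triangular if and only if the $(k,k+1)$ entry of $D_{j-1}$ vanishes. Conjugation by $U_{j-1}$ does not change the superdiagonal of a strictly upper triangular matrix, so the condition is that $\rho_{j-1}(k)\ne k+1$. If it fails, the preimage of $Y_R$ is empty and $R$ has no extension. If it holds, the preimage is $Y_R$. For degree reasons $u_{k,k+1}=0$, so we may take $u_j=sus$, $M_j=s$ and $C_j=1$. The bracket $(u_j|s|1)$ is zero.

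Now suppose that the crossing is level. Then $k$ and $k+1$ lie in different pairs. On $Y_R\times\AA^1$ we replace the coordinate $z_j$ by $w=w_j=z_j+u_{k,k+1}$. We can write $(1+z_jE_{k,k+1})u=v_0(1+wE_{k,k+1})$, where $v_0\in U_{j-1}$ has $(k,k+1)$ entry zero. With $v=sv_0s$ we get
\begin{equation}\label{eq:shift}
g_ju=v\cdot s(1+wE_{k,k+1}),\qquad v\in U_j,\quad v_{k,k+1}=0.
\end{equation}
Let $N$ be the matrix given by Lemma \ref{lem:elementary} for $\partial_{j-1}$. It is regular on $Y_R$ and strictly upper triangular. It has square zero and does not involve the indices $k$ and $k+1$.

\emph{Return.} If the two pairs are interlaced, let $Y_{R'}=Y_R\times\AA^1$, and put
\[
u_j=v(1-wN),\qquad M_j=s,\qquad C_j=1+w(E_{k,k+1}+N).
\]
Their product is \eqref{eq:shift}. We have $(u_j|s|C_j)=(u_js|C_j)=(su_js|C_j)$. The $(k,k+1)$ entry of $u_j$ is zero, so $su_js$ is upper unitriangular. So is $C_j$, and the bracket vanishes by Lemma \ref{lem:vanish}(1).

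If the two pairs are not interlaced, we divide $Y_R\times\AA^1$ into a closed and an open part.

\emph{Departure.} On the closed part $w=0$, put $u_j=v$, $M_j=s$ and $C_j=1$.

\emph{Switch.} On the open part $w\ne0$, we use the identity
\[
\begin{pmatrix}0&1\\1&w\end{pmatrix}=\begin{pmatrix}1&1/w\\0&1\end{pmatrix}\begin{pmatrix}-1/w&0\\0&w\end{pmatrix}\begin{pmatrix}1&0\\1/w&1\end{pmatrix}.
\]
Let $M_j$ be as in the statement, and put
\[
u_j=v(1+w^{-1}E_{k,k+1})(1-w^{-1}N),\qquad C_j=1+w^{-1}(E_{k+1,k}+N).
\]
Again $u_jM_jC_j$ equals \eqref{eq:shift}. By Lemma \ref{lem:vanish}(1) we have $(u_j|M_j)=0$. So, with $f=u_jM_j$,
\[
(u_j|M_j|C_j)=\str\Bigl(f^{-1}df\wedge\bigl(d(w^{-1})E_{k+1,k}+d(w^{-1}N)\bigr)\Bigr).
\]
The term with $N$ vanishes because $f$ is upper triangular. The other term is $\pm(f^{-1}df)_{k,k+1}\wedge d(w^{-1})$. The entry $(f^{-1}df)_{k,k+1}$ depends only on the $2\times2$ block of $f$ in rows and columns $k,k+1$. Since $v_{k,k+1}=0$, that block is a function of $w$ alone. So this term vanishes too.
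\end{proof}

\subsection{The strata}
For a ruling $R$, put $X_R=X\cap Y_R$. The matrices $D_\ell$ and $\partial_\ell$ have the same superdiagonal. So all the $t_i$ are nonzero on $Y_R$ if $\rho_\ell=\rho_\st$, and some $t_i$ vanishes identically otherwise. Hence $X$ is the disjoint union of the $X_R$.

Fix a ruling $R$, and put $M_{\ell+1}=\diag(t_1^{-1},1,\dots,t_n^{-1},1)$. The product $M_{\ell+1}M_\ell\cdots M_1$ carries each basis vector along a path of Section \ref{ssec:eyes}. Apart from constants, it multiplies the vector by one factor at each node that it meets. The factors at the two nodes of a switch are $-1/w_j$ and $w_j$. The factor at a marked cusp is $t_i^{-1}$, and we regard this node as the last one on the lower path of its eye.

For a node $h$, let $\theta_h$ be $\dlog$ of its factor, as a form on $X_R$. Put $x_h=\theta_h$ if $h$ lies on an even path, and $x_h=-\theta_h$ if it lies on an odd path. The two paths at a switch have the same parity, so
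\begin{equation}\label{eq:edge}
x_h+x_{\bar h}=0\qquad\text{for each switch.}
\end{equation}
The relation $\partial_j=M_j\partial_{j-1}M_j^{-1}$ shows that, on $Y_R$, the function $t_i$ is the product of the switch factors on the lower path of the eye ending at the $i$th cusp, divided by the product of those on its upper path. So on $X_R$,
\begin{equation}\label{eq:vertex}
\sum_{h\in A}x_h=0\qquad\text{for each eye }A.
\end{equation}
Let $W_R$ be the space of complex vectors $(x_h)$, indexed by the nodes, that satisfy \eqref{eq:edge} and \eqref{eq:vertex}.

\begin{lemma}\label{lem:stratum}
We have $X_R\cong(\CC^*)^{s(R)-n+c}\times\AA^{b(R)}$, and the forms $x_h$ identify $H^1(X_R,\CC)$ with the dual space of $W_R$.
\end{lemma}

\begin{proof}
Inside $Y_R$, the subvariety $X_R$ is defined by the $n-c$ equations $t_i=\kappa_i$. Each $t_i$ is, up to sign, a Laurent monomial in the switch coordinates. After inverting some of the equations, the matrix of exponents is the signed incidence matrix of $\Gamma_R$ with the rows of the marked eyes removed. Every component of $\Gamma_R$ contains a marked eye, so we can choose a spanning forest with exactly one marked eye in each tree. Working inward from the leaves, the equations express the coordinates of the forest edges as constant multiples of Laurent monomials in the remaining ones. This gives the first claim. The same elimination solves the linear equations \eqref{eq:edge} and \eqref{eq:vertex}, which gives the second.
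\end{proof}

\subsection{The $2$-form on a stratum}
On each eye, order the nodes by following the orientation from the left cusp. Thus we first run along the even path from left to right, and then along the odd path from right to left.

\begin{prop}\label{prop:form}
On $X_R$ we have
\[
\iota^*\omega=\sum_{\text{\rm eyes }A}\ \sum_{\substack{h,h'\in A\\ h<h'}}x_{h'}\wedge x_h.
\]
\end{prop}

\begin{proof}
All the substitutions below are justified by \eqref{eq:group}. Append the entry $u_0=1$ to the bracket, and apply Proposition \ref{prop:step}(3) for $j=1,\dots,\ell$ in turn. This gives
\[
\iota^*\omega=(\varphi^{-1}|g_\ell|\cdots|g_1|u_0)=(\varphi^{-1}|u_\ell|M_\ell|C_\ell|\cdots|M_1|C_1).
\]
If $C$ is elementary and $M$ is a monomial family, then $(C|M)=0=(M|M^{-1}CM)$ by Lemma \ref{lem:vanish}(2). So we can move each $C_j$ to the right past $M_{j-1},\dots,M_1$. It becomes
\[
C_j'=(M_{j-1}\cdots M_1)^{-1}C_j(M_{j-1}\cdots M_1),
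\]
which commutes with the constant differential $\partial_0=D_\st$.

Both $\varphi^{-1}u_\ell$ and its diagonal part $M_{\ell+1}$ are chain isomorphisms $(V_\ell,\partial_\ell)\to(V_\ell,D_\st)$. Hence $\varphi^{-1}u_\ell=C_*M_{\ell+1}$, where $C_*$ is an upper unitriangular automorphism of $(V_\ell,D_\st)$. Lemma \ref{lem:vanish}(1) gives $(\varphi^{-1}|u_\ell)=0=(C_*|M_{\ell+1})$. With $M=M_{\ell+1}\cdots M_1$, we obtain
\begin{align*}
\iota^*\omega&=(C_*|M_{\ell+1}|\cdots|M_1|C'_\ell|\cdots|C'_1)\\
&=(M_{\ell+1}|\cdots|M_1)+(C_*|M|C'_\ell|\cdots|C'_1).
\end{align*}
Every entry of the last bracket is a chain isomorphism between complexes with the constant differential $D_\st$. That bracket therefore vanishes by Lemma \ref{lem:vanish}(3).

The remaining bracket is a sum over paths. An even path contributes $\sum\theta_{h'}\wedge\theta_h$, taken over its nodes with $h$ to the left of $h'$. An odd path contributes the negative of this expression. In both cases the contribution is $\sum_{h<h'}x_{h'}\wedge x_h$, taken over the nodes of the path. The terms of the asserted formula with $h$ and $h'$ on different paths of $A$ add up to
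\[
\Bigl(\sum_{h'\text{ on the odd path}}x_{h'}\Bigr)\wedge\Bigl(\sum_{h\text{ on the even path}}x_h\Bigr),
\]
and this is zero by \eqref{eq:vertex}.
\end{proof}

\subsection{Nondegeneracy}
For braids, Mellit \cite{Mel} proves the analogue of the next statement by relating the form to the intersection pairing of a surface. We give a direct argument. This is where we use that each component of $\Lambda$ has exactly one base point.

\begin{prop}\label{prop:nondeg}
The form in Proposition \ref{prop:form} is a nondegenerate alternating form on $W_R$.
\end{prop}

\begin{proof}
Let $x\in W_R$. The nodes cut the eyes into arcs. By \eqref{eq:vertex}, there is a function $p$ on the set of arcs such that
\[
x_h=p_h^+-p_h^-,
\]
where $p_h^-$ and $p_h^+$ are its values on the arcs entering and exiting $h$. We are free to add a constant to $p$ on each eye. For $y\in W_R$ and an eye $A$, equation \eqref{eq:vertex} for $x$ and $y$ gives
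\[
\sum_{\substack{h,h'\in A\\h<h'}}(x_hy_{h'}-x_{h'}y_h)=\sum_{h\in A}y_h\Bigl(\sum_{h'<h}x_{h'}-\sum_{h'>h}x_{h'}\Bigr)=\sum_{h\in A}y_h\,(p_h^-+p_h^+).
\]

Suppose that $x$ is in the kernel of the form. Then the functional $y\mapsto\sum_hy_h(p_h^-+p_h^+)$ vanishes on $W_R$, so it is a linear combination of the left sides of \eqref{eq:edge} and \eqref{eq:vertex}. By adjusting the constant on each eye, we may assume that only the former occur. This means that
\begin{align*}
p_h^-+p_h^+&=p_{\bar h}^-+p_{\bar h}^+&&\text{at each switch,}\\
p_h^-+p_h^+&=0&&\text{at each marked cusp.}
\end{align*}
Together with $x_h=-x_{\bar h}$, the first equation gives $p_h^-=p_{\bar h}^+$ and $p_{\bar h}^-=p_h^+$.

By Section \ref{ssec:eyes}, it follows that $p$ does not change as we travel along $\Lambda$, except possibly at marked cusps. Each component has exactly one marked cusp $h$. So $p$ takes a single value on the component, equal to both $p_h^+$ and $p_h^-$. By the second equation this value is zero. Hence $p=0$ and $x=0$.
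\end{proof}

\section{Mixed Hodge structure and curious Lefschetz for augmentation varieties}\label{sec:main}

\subsection{The main theorem}\label{ssec:main}

\begin{theorem}\label{thm:main}
Let $m\ge0$ be even. Let $\Lambda\subset\RR^3$ be a Legendrian link with a $\ZZ/m$-valued Maslov potential and one base point on each component. Let $X$ be the $m$-graded augmentation variety of any diagram of $\Lambda$, and assume $X\neq\emptyset$. Then there are an integer $\delta$ and a class $\gamma\in H^2(X,\QQ)$ of type $(2,2)$ such that $(X,\gamma)$ is curious Lefschetz with center $\delta$. Each $H^k_c(X,\QQ)$ is a direct sum of Tate Hodge structures. For a plat front, $\delta$ is given by \eqref{eq:delta}.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:HeR} and Lemma \ref{lem:torus}(1), we may assume that $X$ is the variety attached to a plat front in Section \ref{sec:aug}. Take $H$ and $\gamma_0$ from Proposition \ref{prop:class}. Consider the set of classes in $H\otimes\CC$ whose image in
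\[
H^2(X_R,\CC)=\textstyle\bigwedge^2W_R^*
\]
is nondegenerate for each of the finitely many rulings $R$. This set is Zariski open. It contains $\gamma_0$ by Propositions \ref{prop:form} and \ref{prop:nondeg}. So it contains a rational class $\gamma\in H$, and this class has type $(2,2)$.

Nondegeneracy forces $s(R)-n+c$ to be even. By Lemmas \ref{lem:stratum} and \ref{lem:torus}, the pair $(X_R,\gamma)$ is curious Lefschetz with center $\frac12(s(R)-n+c)+b(R)$. By Lemma \ref{lem:center}, this center is $\delta$ for every $R$.

For a partial ruling $R$ of length $r$, let $X[R]$ be the preimage of $Y_R$ under the projection $X\to X^{(r)}$. We show by descending induction on $r$ that $(X[R],\gamma)$ is curious Lefschetz with center $\delta$. If $r=\ell$, then $X[R]$ is $X_R$ or is empty. If $r<\ell$, then Proposition \ref{prop:step}(4) shows that $X[R]$ is empty, or equals some $X[R']$, or is the union of a closed subvariety $X[R']$ and its complement $X[R'']$, where $R'$ and $R''$ have length $r+1$. Lemma \ref{lem:glue} completes the induction. For $r=0$ we have $X[R]=X$.

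The splitting of the mixed Hodge structure follows from Lemma \ref{lem:split}.
\end{proof}

The center is determined by the mixed Hodge numbers, and it goes up by one when $X$ is multiplied by $\AA^1$. So Theorem \ref{thm:HeR} shows that the spaces $H_c^{k+2\delta,\,p+\delta}(X)$ are Legendrian isotopy invariants. By Lemmas \ref{lem:stratum} and \ref{lem:center},
\[
\sum_{k,p}(-1)^k\dim H_c^{k+2\delta,\,p+\delta}(X)\,q^p=\sum_R\bigl(q^{1/2}-q^{-1/2}\bigr)^{s(R)-n+c},
\]
in agreement with \eqref{eq:count}.

\subsection{Mixed Hodge numbers}\label{ssec:conseq}

\begin{cor}\label{cor:numbers}
Keep the hypotheses of Theorem \ref{thm:main}, and put $e=\dim X$.
\begin{enumerate}
\item We have $h^{k,p}=h^{k+2\delta-2p,\,2\delta-p}$ for all $k,p$, and $h^{k,p}\le h^{k+2,p+2}$ for $p<\delta$.
\item We have $H^k_c(X,\QQ)=0$ for $k<2\delta$, and $H_c^{2\delta}(X,\QQ)\cong\bigoplus_pH_c^{2p,p}(X)$ as vector spaces.
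\item The smallest $p$ for which some $h^{k,p}$ is nonzero is $2\delta-e$. It occurs only for $k=2\delta$, and $h^{2\delta,\,2\delta-e}$ is the number of rulings of a plat front with the largest number of switches.
\end{enumerate}
\end{cor}

A vanishing theorem in low degrees was proved earlier by Su \cite{Su}.

\begin{proof}
The equality in (1) restates the theorem. For $p<\delta$, the map $\gamma\colon H_c^{k,p}\to H_c^{k+2,p+2}$ is the first factor of the isomorphism $\gamma^{\delta-p}$, so it is injective.

The weights of $H^k_c$ are at most $k$. If $h^{k,p}\ne0$, then applying this bound to the symmetric entry gives $2(2\delta-p)\le k+2\delta-2p$, that is, $k\ge2\delta$. The symmetry exchanges the entries having $k=2\delta$ with those having $k=2p$. This proves (2).

The largest $p$ that occurs is $e$. It occurs only in degree $2e$, and $h^{2e,e}$ is the number of irreducible components of dimension $e$. For a plat front, this is the number of strata $X_R$ of dimension $e$. By Lemmas \ref{lem:stratum} and \ref{lem:center}, we have $\dim X_R=\delta+\frac12(s(R)-n+c)$. Now (3) follows from (1).
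\end{proof}

\subsection{Boundary complexes}
Suppose that $X$ is smooth, and choose a smooth compactification whose boundary is a simple normal crossings divisor. If $\mathbb D$ is the dual complex of that divisor, then $\widetilde H^{k-1}(\mathbb D,\QQ)\cong H_c^{k,0}(X)$; see \cite{Pay}.

\begin{cor}
Suppose that the variety $X$ in Theorem \ref{thm:main} is smooth and connected. If $\dim X=2\delta$, then $\mathbb D$ has the rational homology of a sphere of dimension $\dim X-1$. Otherwise it has the rational homology of a point.
\end{cor}

\begin{proof}
The variety $X$ is irreducible. So by the proof of Corollary \ref{cor:numbers}(3), the part of $H^*_c(X)$ of lowest weight is one-dimensional and sits at $(k,p)=(2\delta,\,2\delta-\dim X)$.
\end{proof}

\begin{thebibliography}{NRSSZ}

\bibitem[Bar]{Bar} S.~Barannikov, The framed Morse complex and its invariants. Adv. Soviet Math. 21 (1994), 93--115.

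\bibitem[CGGS]{CGGS} R.~Casals, E.~Gorsky, M.~Gorsky, and J.~Simental, Algebraic weaves and braid varieties; {\tt arXiv:2012.06931}.

\bibitem[Che]{Che} Yu.~Chekanov, Differential algebra of Legendrian links. Invent. Math. 150 (2002), 441--483.

\bibitem[ChP]{ChP} Yu.~Chekanov and P.~Pushkar, Combinatorics of fronts of Legendrian links and the Arnol'd 4-conjectures. Russian Math. Surveys 60 (2005), 95--149.

\bibitem[Del]{Del} P.~Deligne, Th\'eorie de Hodge. III. Publ. Math. Inst. Hautes \'Etudes Sci. 44 (1974), 5--77.

\bibitem[Fu]{Fu} D.~Fuchs, Chekanov--Eliashberg invariant of Legendrian knots: existence of augmentations. J. Geom. Phys. 47 (2003), 43--65.

\bibitem[GL]{GL} P.~Galashin and T.~Lam, Positroids, knots, and $q,t$-Catalan numbers; {\tt arXiv:2012.09745}.

\bibitem[GLSS]{GLSS} P.~Galashin, T.~Lam, M.~Sherman-Bennett, and D.~Speyer, Braid variety cluster structures, I: 3D plabic graphs; {\tt arXiv:2210.04778}.

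\bibitem[HRV]{HRV} T.~Hausel and F.~Rodriguez-Villegas, Mixed Hodge polynomials of character varieties. Invent. Math. 174 (2008), 555--624.

\bibitem[HeR]{HeR} M.~B.~Henry and D.~Rutherford, Ruling polynomials and augmentations over finite fields. J. Topol. 8 (2015), 1--37.

\bibitem[LS]{LS} T.~Lam and D.~Speyer, Cohomology of cluster varieties. I. Locally acyclic case. Algebra Number Theory 16 (2022), 179--230.

\bibitem[Mel]{Mel} A.~Mellit, Cell decompositions of character varieties; {\tt arXiv:1905.10685}.

\bibitem[NRSSZ]{NRSSZ} L.~Ng, D.~Rutherford, V.~Shende, S.~Sivek, and E.~Zaslow, Augmentations are sheaves. Geom. Topol. 24 (2020), 2149--2286.

\bibitem[NS]{NS} L.~Ng and J.~Sabloff, The correspondence between augmentations and rulings for Legendrian knots. Pacific J. Math. 224 (2006), 141--150.

\bibitem[Pay]{Pay} S.~Payne, Boundary complexes and weight filtrations. Michigan Math. J. 62 (2013), 293--322.

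\bibitem[PS]{PS} C.~Peters and J.~Steenbrink, Mixed Hodge structures. Ergebnisse der Mathematik und ihrer Grenzgebiete (3) 52, Springer, Berlin, 2008.

\bibitem[Rut]{Rut} D.~Rutherford, The Thurston--Bennequin number, Kauffman polynomial, and ruling invariants of a Legendrian link: the Fuchs conjecture and beyond. Int. Math. Res. Not. (2006), Art. ID 78591.

\bibitem[Su]{Su} T.~Su, A Hodge-theoretic study of augmentation varieties associated to Legendrian knots/tangles; {\tt arXiv:1707.04948}.

\end{thebibliography}
\end{document}
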